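\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cU}{{\cal U}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\mlo}{\underline{m}}
\newcommand{\mhi}{\overline{m}}
\newcommand{\mc}{m_{H^\pm}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}
\title{Optimal Bounds on the Sphaleron Barrier\\ with CP-Violating Higgs Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical studies have found that a CP-violating mixing angle can change the sphaleron energy of the two Higgs doublet theory by 10--14\% at fixed masses. We treat the problem analytically, for any number of doublets and any weak mixing angle, with no symmetry imposed on the path between vacua. Under one explicit inequality on the couplings, the barrier lies between the standard model barriers at the harmonic and arithmetic means of the squared Higgs masses, weighted by the squared couplings to $WW$. Both bounds are optimal given the two means. We also reduce the barrier to that of an explicit one-doublet theory, with a relative error bounded by the inverse fourth power of the heavy Higgs mass at bounded quartic couplings. For two doublets with any masses, the CP-violating angle alone can carry the barrier from its standard model value at the lightest neutral mass to that at the heaviest. Finally, we find the exact range of the two-doublet barrier at given masses and angles when the inequality is dropped.
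\end{abstract}

\section{Introduction}

The survival of a baryon asymmetry made at the electroweak phase transition depends exponentially on the height of the barrier between neighbouring vacua \cite{KRS,KM}. Making the asymmetry requires more CP violation than the standard model supplies. One therefore needs the barrier in extended theories, and in particular in those with several Higgs doublets.

Our knowledge of it is mostly numerical. The two-doublet sphaleron was constructed by Kastening, Peccei and Zhang \cite{KPZ}, and further branches of solutions were found in \cite{BTT}. Grant and Hindmarsh \cite{GH98} parametrized the potential by masses and mixing angles, and found that the energy rose by up to 10\% with an angle $\theta$ that mixes CP-even and CP-odd states. Their later and wider survey \cite{GH01} reached 14\%. It also indicated that the lowest solution need not be spherically symmetric, so that a calculation within an ansatz can overestimate the barrier. In the supersymmetric theory, Moreno, Oaknin and Quir\'os \cite{MOQ} observed that the energy agrees to 1--2\% with the standard model value at an effective Higgs mass. More recent calculations use deformed one-doublet potentials and dimension six operators \cite{deformed}. We know of no earlier work that controls the error of such approximations or finds how large the effect of mixing can be.

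In this paper we do both. Let $m_1\le m_2\le\dots$ be the neutral Higgs masses, and let $\kappa_i$ be the couplings of these states to $WW$ in units of the standard model coupling, so that $\sum\kappa_i^2=1$. Define
\begin{equation}\label{means}
\frac1{\mlo^2}=\sum_i\frac{\kappa_i^2}{m_i^2},\qquad \mhi^2=\sum_i\kappa_i^2m_i^2 .
\end{equation}
Write $\cE(m)$ for the standard model barrier at Higgs mass $m$. Under an explicit condition, which holds whenever the extra doublets are heavy enough for their quartic couplings, we prove that the barrier $\cE$ of the full theory obeys
\begin{equation}\label{sandwich}
\cE(\mlo)\le\cE\le\cE(\mhi).
\end{equation}
The mass $\mhi$ is the effective mass of \cite{MOQ}, and the upper bound is an elementary variational estimate. What is new is the lower bound, the optimality of both, and a sharper formula in which the Higgs mass runs from $\mlo$ in the vacuum to $\mhi$ in the core of the sphaleron. The idea behind this formula, eliminating the heavy doublets at tree level, is familiar from effective field theory \cite{EFT}. Here we turn it into inequalities valid on every path.

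Sections 2 and 3 define the model and the barrier. In Section 4 we state the condition on the couplings and relate it to the usual two-doublet parameters. The bounds are proved in Section 5. In Section 6 we find the range of the barrier as the angles and couplings vary, and Section 7 contains our conclusions.

\section{The Model}

We take the bosonic SU(2)$\times$U(1) theory with $N$ doublets of equal hypercharge. We call a renormalizable potential $V$ \emph{admissible} if it has a neutral global minimum at which all physical scalars are massive. We set $V=0$ there. No discrete symmetry is assumed.

In the Higgs basis only the first doublet has a vacuum value. We write
\[
\Phi_1=\frac{v}{\sqrt2}\,h,\qquad(\Phi_2,\dots,\Phi_N)=\frac{v}{\sqrt2}\,k,\qquad V=\frac{v^2}{2}\,\cU ,
\]
so that the vacuum is $h=e\equiv(0,1)^T$, $k=0$. The static energy is
\begin{equation}\label{energy}
E=E_{\rm gauge}+\frac{v^2}{2}\int d^3x\left(|D_ih|^2+|D_ik|^2+\cU(h,k)\right).
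\end{equation}
The gauge couplings and $v=246$ GeV are fixed throughout. The standard model has no $k$, and $\cU=\frac14m^2(1-|h|^2)^2$.

We regard $k$ as a real vector, with scalar product $k\cdot k'=\Re k^\dagger k'$. At a point where $h\ne0$ we may choose the gauge $h=\sqrt\tau\,e$, and we put $k=\sqrt\tau\,z$. The parts of $\cU$ of degree 0, 2 and 4 are then proportional to $1$, $\tau$ and $\tau^2$. At $z=0$ their sum has a double zero at $\tau=1$. Hence
\begin{align}
\cU&=\tfrac14\mhi^2(1-\tau)^2+\tau(1-\tau)\,(z\cdot Yz-b\cdot z)+\tau^2P(z),\label{pot}\\
P(z)&=\cU(e,z)=z\cdot Mz+C(z)+Q(z),\label{P}
\end{align}
where the constant $\mhi^2$ will be identified with that of Eq.~\ref{means} in a moment. The symmetric matrix $Y$ contains the mass terms of the extra doublets. The polynomials $C$ and $Q$ are homogeneous of degree 3 and 4. We have $P\ge0$, and therefore $Q\ge0$.

Expanding in $\sqrt\tau-1$ and $z$ gives the positive definite mass-squared matrix
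\[
\cM=\begin{pmatrix}\mhi^2&b^T\\ b&M\end{pmatrix}.
\]
By charge conservation $b$ is neutral, and $M$ does not mix neutral with charged components. The first components of the normalized neutral eigenvectors of $\cM$ are the $\kappa_i$, so $\mhi$ agrees with Eq.~\ref{means}.

Computing the first diagonal entry of $(\cM+p^2)^{-1}$ by diagonalization and by block inversion gives
\begin{equation}\label{running}
m^2(p^2)\equiv\Big(\sum_i\frac{\kappa_i^2}{m_i^2+p^2}\Big)^{-1}-p^2
=\mhi^2-b\cdot(M+p^2)^{-1}b .
\end{equation}
This running mass is nondecreasing in $p^2\ge0$, from $\mlo^2$ at zero to $\mhi^2$ at infinity. In particular
\begin{equation}\label{Delta}
\Delta\equiv\mhi^2-\mlo^2=b\cdot M^{-1}b=\sum_j\frac{b_j^2}{\mu_j},
\end{equation}
where $\mu_j$ are the neutral eigenvalues of $M$, and $b_j$ are the components of $b$ along the corresponding orthonormal eigenvectors.

\section{Paths and the Sphaleron Ansatz}

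By a \emph{path} we mean a family of static fields, Lipschitz in $(t,\mathbf x)\in[0,1]\times\mathbb R^3$, which equal the trivial vacuum outside some ball. It starts at the trivial vacuum. It ends at the transform of that vacuum by an SU(2) gauge transformation of winding number one, equal to the identity outside the ball. Following Manton \cite{KM}, the barrier is
\[
\cB[\cU]=\inf_{\rm paths}\ \sup_t E .
\]
The weak mixing angle $\theta_w$ is arbitrary, and the path need have no symmetry.

The quantity computed in \cite{KPZ,GH98} is the energy of the ordinary, parity-invariant sphaleron at $\theta_w=0$. It is the infimum $\cS[\cU]$ of $E$ over the fields
\begin{equation}\label{ansatz}
W_i^a=\frac{2f(r)}{gr}\,\varepsilon_{aij}\hat x_j,\qquad
(h,k)=\big(H(r),K(r)\big)\otimes i\hat x^a\sigma^a e .
\end{equation}
Here $H\in\mathbb C$ and $K\in\mathbb C^{N-1}$. The profiles are Lipschitz and vanish at $r=0$, and $(f,H,K)=(1,1,0)$ for large $r$.

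Most of our arguments apply to both quantities, and \emph{we write $\cE$ for either $\cB$ or $\cS$}. If $U(\tau)\ge0$ is continuous on $[0,1]$ with $U(1)=0$, then $\cE[U]$ refers to one doublet with $|h|\le1$ and potential $U(|h|^2)$. It is nondecreasing in $U$. For $U=\frac14m^2(1-\tau)^2$ we write $\cE(m)$.

\begin{lemma}\label{compare}
(a) If $\cU(h,k)\ge U(|h|^2)$ whenever $|h|\le1$, then $\cE[\cU]\ge\cE[U]$.

(b) If $\cU(h,k)\ge U(|h|^2+|k|^2)$ whenever $|h|^2+|k|^2\le1$, then $\cS[\cU]\ge\cS[U]$.

(c) Let $F(h)=\zeta(|h|^2)\otimes h$, with $\zeta\in\mathbb C^{N-1}$ and $\zeta(1)=0$, have Lipschitz constant at most $L$ on $|h|\le1$. If $\cU(h,F(h))\le c\,U(|h|^2)$ there, then
\[
\cE[\cU]\le\max\{(1+L^2)^{1/2},\,c^{1/4}\}\ \cE[U].
\]
\end{lemma}

\begin{proof}
A gauge-equivariant map $F$ with Lipschitz constant $L$ satisfies $|D_iF(h)|\le L|D_ih|$. This is seen by gauging away the $i$th component of the gauge fields.

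For (a), discard $k$ and replace $h$ by $\Pi(h)=h/\max(1,|h|)$, which is equivariant with Lipschitz constant 1. This takes paths to paths, preserves the form of Eq.~\ref{ansatz}, and increases no term of the energy.

For (b), replace $(H,K)$ by the single profile $\min\{1,(|H|^2+|K|^2)^{1/2}\}$. The radial gradient does not increase. Nor does the angular gradient, which is proportional to $(1-f)^2(|H|^2+|K|^2)$.

For (c), take a one-doublet path or profile and set $k=F(h)$. The gauge, gradient and potential energies are multiplied by at most $1$, $1+L^2$ and $c$. Now shrink all lengths by a factor $\sigma$, which multiplies them by $\sigma$, $\sigma^{-1}$ and $\sigma^{-3}$. If $\sigma$ is the stated maximum, each combined factor is at most $\sigma$.
\end{proof}

Part (a) with $N=1$ shows that the restriction $|h|\le1$ makes no difference, so $\cE(m)$ is indeed the standard model value.

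\section{Conditions on the Couplings}

Besides masses and angles we need the extreme eigenvalues $Y_{\min}$ and $Y_{\max}$ of $Y$, and two numbers which measure the cubic and quartic terms of $P$:
\begin{equation}\label{gamma}
\gamma=\sqrt\Delta\,\max_{z\ne0}\frac{|C(z)|}{|z|^2\sqrt{z\cdot Mz}},\qquad
\Lambda=\max_{z\ne0}\frac{Q(z)}{|z|^4}.
\end{equation}
Our condition is
\begin{equation}\label{cond}
a\equiv Y_{\min}-\gamma\ge0 .
\end{equation}

For two doublets the quartic terms in the Higgs basis are conventionally written \cite{DH}
\begin{multline*}
\tfrac12Z_1|\Phi_1|^4+\tfrac12Z_2|\Phi_2|^4+Z_3|\Phi_1|^2|\Phi_2|^2+Z_4|\Phi_1^\dagger\Phi_2|^2\\
+\left[\tfrac12Z_5(\Phi_1^\dagger\Phi_2)^2+(Z_6|\Phi_1|^2+Z_7|\Phi_2|^2)\,\Phi_1^\dagger\Phi_2+{\rm h.c.}\right].
\end{multline*}
If $z_0$ is the neutral component of $z$, then $C=v^2|z|^2\Re(Z_7z_0)$, and
\begin{gather}
\mhi^2=Z_1v^2,\qquad Y=\mc^2-\tfrac12Z_3v^2,\qquad
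\mu_{1,2}=\mc^2+\tfrac12(Z_4\mp|Z_5|)v^2,\nonumber\\
|b|=|Z_6|v^2,\qquad \Lambda=\tfrac14Z_2v^2,\qquad \gamma\le|Z_6Z_7|v^4/\mu_1 .\label{dict}
\end{gather}
Thus Eq.~\ref{cond} holds as soon as the mass term of the second doublet is at least $|Z_6Z_7|v^4/\mu_1$.

We shall also need a form of the two-doublet potential that separates the masses and angles from the remaining couplings, in the spirit of \cite{GH98,GOO}. Put
\[
\xi=(|h|^2-1,\ 2\Re h^\dagger k,\ 2\Im h^\dagger k),\qquad n=|k|^2,\qquad
\cD=|h|^2|k|^2-|h^\dagger k|^2\ge0 .
\]
The potential is a quadratic polynomial in $(\xi,n)$. Since it vanishes and is stationary at the vacuum, its only term of degree less than two is $\mc^2n$. Also
\begin{equation}\label{det}
\cD=(1+\xi_1)n-\tfrac14(\xi_2^2+\xi_3^2),
\end{equation}
so $\cU-\mc^2\cD$ is a quadratic form in $(\xi,n)$. Completing the square gives
\begin{equation}\label{normal}
4\,\cU=\eta\cdot\cM_0\,\eta+\nu n^2+4\mc^2\cD,\qquad \eta=\xi+wn ,
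\end{equation}
where $\cM_0$ is the neutral $3\times3$ block of $\cM$. The parameters $w\in\mathbb R^3$ and $\nu\in\mathbb R$ do not affect the masses and angles. Every choice with $\nu\ge0$ is admissible.

The potential of \cite{GH98} is a special case. Let $\varphi_1=\Phi_1\cos\beta-\Phi_2\sin\beta$ and $\varphi_2=\Phi_1\sin\beta+\Phi_2\cos\beta$. Let $u_1,\dots,u_4$ be the deviations of $|\varphi_1|^2$, $|\varphi_2|^2$, $\Re\varphi_1^\dagger\varphi_2$ and $\Im\varphi_1^\dagger\varphi_2$ from their vacuum values. That potential is
\begin{multline}\label{GH}
V=\lambda_1u_1^2+\lambda_2u_2^2+\lambda_3(u_1+u_2)^2+\tfrac14\lambda_4v^4\cD\\
+(\lambda_++\chi_1)u_3^2+(\lambda_+-\chi_1)u_4^2+2\chi_2u_3u_4 ,
\end{multline}
in which $\chi_2$ is the CP-odd coupling.

\section{The Barrier}

For $a\ge0$ define the one-doublet potential
\begin{equation}\label{Ua}
U_a(\tau)=\frac14(1-\tau)^2\;m^2\!\left(a\,\frac{1-\tau}{\tau}\right),
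\end{equation}
extended to $\tau=0$ by continuity. By Eq.~\ref{running} it depends only on the $m_i$, the $\kappa_i^2$ and $a$, and it is nondecreasing in $a$.

\begin{theorem}\label{main}
Every admissible potential has $\cE(0)\le\cE[\cU]\le\cE(\mhi)$. Suppose that Eq.~\ref{cond} holds, and choose any $A>0$ with
\begin{equation}\label{A}
A\ge Y_{\max}+\frac\gamma2+\frac{\Lambda\Delta}{16A}.
\end{equation}
Then
\begin{equation}\label{chain}
\cE(\mlo)\le\cE[U_a]\le\cE[\cU]\le(1+L^2)^{1/2}\,\cE[U_A]
\end{equation}
and
\begin{equation}\label{formula}
\cE[\cU]\le\max\{(1+L^2)^{1/2},\,(1+\epsilon)^{1/4}\}\ \cE[U_a],
\end{equation}
where
\[
L^2=\sum_j\frac{b_j^2}{\min(A,\mu_j)^2},\qquad
\epsilon=\frac{\Delta}{\mlo^2}\,\frac{A-a}{(\sqrt A+\sqrt a)^2}.
\]
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{compare}(a) with $U=0$ and Lemma~\ref{compare}(c) with $F=0$. If $b=0$, Eq.~\ref{cond} says $Y\ge0$. Then Eq.~\ref{pot} gives $\cU\ge\frac14\mhi^2(1-\tau)^2$ for $\tau\le1$, and the rest follows. So assume $\Delta>0$.

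For $0<\tau\le1$ put $y=(1-\tau)/\tau$. Equation~\ref{pot} becomes
\[
\cU=\tfrac14\mhi^2(1-\tau)^2+\tau^2\Psi,\qquad \Psi=P(z)+y\,(z\cdot Yz-b\cdot z).
\]
We compare $\Psi$ with the quadratic function
\[
\Psi_a(z)=z\cdot(M+ay)z-y\,b\cdot z ,
\]
whose minimum is $-\frac14y^2\,b\cdot(M+ay)^{-1}b\le0$. By Eq.~\ref{running},
\begin{equation}\label{min}
\tfrac14\mhi^2(1-\tau)^2+\tau^2\min_z\Psi_a=U_a(\tau).
\end{equation}
Let $\rho=(z\cdot Mz/\Delta)^{1/2}$. The Cauchy--Schwarz inequality and Eqs.~\ref{Delta} and \ref{gamma} give
\begin{equation}\label{rho}
b\cdot z\le\Delta\rho,\qquad |C(z)|\le\gamma\rho|z|^2 .
\end{equation}

\emph{Lower bound.} We show that $\Psi(z)\ge\min\Psi_a$ for every $z$, however large, distinguishing three cases.
\begin{itemize}
\item If $\rho\le y$, then $|C|\le\gamma y|z|^2$. Since $Q\ge0$, we get $\Psi\ge\Psi_a$.
\item If $b\cdot z\le z\cdot Yz$, then $\Psi\ge P\ge0$.
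\item Otherwise $\rho>y$ and $z\cdot Yz<\Delta\rho$. Equations~\ref{cond} and \ref{rho} give $|C|\le\rho\,z\cdot Yz$, so
\[
\Psi\ge\Delta\rho^2-\rho\,z\cdot Yz+y\,z\cdot Yz-y\Delta\rho=(\rho-y)(\Delta\rho-z\cdot Yz)\ge0 .
\]
\end{itemize}
Hence $\cU\ge U_a(\tau)\ge\frac14\mlo^2(1-\tau)^2$ for $0<\tau\le1$, and by continuity also at $\tau=0$. Lemma~\ref{compare}(a) gives the first two inequalities of Eq.~\ref{chain}.

\emph{Upper bound.} Take the minimizer of $\Psi_A$, namely $z=\frac12y(M+Ay)^{-1}b$. It is neutral, so $z=\zeta(\tau)\otimes e$ defines a map $F$ of the kind in Lemma~\ref{compare}(c). Since $(\mu_j+Ay)^2$ is at least $\mu_j^2$ and at least $4\mu_jAy$, we have
\[
\rho\le\frac y2,\qquad |z|^2\le\frac{y\Delta}{16A}.
\]
Equations~\ref{A} and \ref{rho} then give $C+Q+y\,z\cdot Yz\le Ay|z|^2$, that is, $\Psi\le\Psi_A$ at this $z$. By Eq.~\ref{min},
\begin{equation}\label{trial}
\cU(h,F(h))\le U_A(|h|^2).
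\end{equation}

We must bound the Lipschitz constant of $F$. A radial variation of $h$ is stretched by the factor $|z+2\tau z'|$, where $z'=dz/d\tau$, and a tangential one by $|z|$. With CP violation their images need not be orthogonal, but the squared norm of $dF$ is in any case at most $|z|^2+|z+2\tau z'|^2$. The components of $z$ are $\frac12b_jg_j$, where
\[
g_j=\frac{1-\tau}{d_j},\qquad d_j=\mu_j\tau+A(1-\tau),\qquad g_j'=-\frac{\mu_j}{d_j^2}.
\]
These functions are smooth on $[0,1]$. Put $\omega_j=\min(A,\mu_j)\le d_j$ and $s_j=\mu_j\tau/d_j\in[0,1]$. Then $0\le g_j\le(1-s_j)/\omega_j$ and $0\le-2\tau g_j'\le2s_j/\omega_j$, so
\[
g_j^2+(g_j+2\tau g_j')^2\le\frac{2(1-s_j)^2+4s_j^2}{\omega_j^2}\le\frac4{\omega_j^2}.
\]
The Lipschitz constant is therefore at most $L$, and Lemma~\ref{compare}(c) completes Eq.~\ref{chain}.

Finally, $(\mu_j+ay)(\mu_j+Ay)\ge\mu_jy(\sqrt A+\sqrt a)^2$, and hence
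\[
m^2(Ay)-m^2(ay)=\sum_j\frac{b_j^2(A-a)y}{(\mu_j+ay)(\mu_j+Ay)}\le\epsilon\,\mlo^2 .
\]
Thus $U_A\le(1+\epsilon)U_a$. Equation~\ref{trial} and Lemma~\ref{compare}(c) with $c=1+\epsilon$ give Eq.~\ref{formula}.
\end{proof}

In the alignment limit $b=0$, with $Y\ge0$, the barrier is thus \emph{exactly} that of the standard model at mass $\mhi$, whatever CP violation the extra doublets contain. Away from alignment the theorem bounds the effect of the phases.

\begin{corollary}\label{phases}
Let $\cU$ be an admissible two-doublet potential with $|Z_2|,\dots,|Z_7|\le Z$ and $\mc^2\ge3Zv^2$. Put $\delta=Zv^2/(\mc^2-Zv^2)$. Then Eq.~\ref{cond} holds, and
\begin{equation}\label{accuracy}
\cE[U_a]\le\cE[\cU]\le\Big(1+\max\Big\{\frac{\delta^2}2,\frac{\delta^3Zv^2}{8m_1^2}\Big\}\Big)\cE[U_a].
\end{equation}
If an admissible $\cU'$ is obtained from $\cU$ by changing the phases of $Z_5$, $Z_6$ and $Z_7$ at fixed $v$ and $\mc$, then
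\begin{equation}\label{phasebound}
\cE[\cU']\le\Big(1+\delta^2\max\Big\{\frac12,\frac{Zv^2}{4m_1^2}\Big\}\Big)\cE[\cU].
\end{equation}
In both formulae $m_1$ is the lightest neutral mass of $\cU$.
\end{corollary}

\begin{proof}
Let $\mu=\mc^2-Zv^2$, so that $Zv^2=\delta\mu$ and $\delta\le\frac12$. For either potential, Eq.~\ref{dict} gives
\begin{gather*}
\mu_1\ge\mu,\qquad \mu_2-\mu_1\le\delta\mu,\qquad Y\ge(1+\tfrac12\delta)\mu,\\
|b|\le\delta\mu,\qquad \Lambda\le\tfrac14\delta\mu,\qquad \Delta,\gamma\le\delta^2\mu .
\end{gather*}
Hence $a\ge a_0\equiv Y-\delta^2\mu\ge\mu$, and $A=Y+\delta^2\mu$ satisfies Eq.~\ref{A}. With this choice $L\le\delta$ and $\epsilon\le\delta^3Zv^2/(2m_1^2)$, which proves Eq.~\ref{accuracy}.

The two potentials share $\mhi$, $|b|$, $\mu_1$ and $\mu_2$. Their running masses therefore obey
\[
m'^2(Ay)-m^2(a_0y)\le\frac{|b|^2}{\mu_1+a_0y}-\frac{|b|^2}{\mu_2+Ay}
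\le\delta^3\mu\,\frac{1+2\delta y}{(1+y)^2}\le\delta^2Zv^2 .
\]
So $U'_A\le(1+\delta^2Zv^2/m_1^2)\,U_a$. Apply Eq.~\ref{trial} and Lemma~\ref{compare}(c) to $\cU'$, and use $\cE[U_a]\le\cE[\cU]$.
\end{proof}

For $m_1=125$ GeV, $Z=1$ and $\mc=1$ TeV we have $\delta<0.065$. The one-doublet formula is then accurate to 0.22\%, and no choice of phases raises the barrier by as much as 0.5\%.

With light extra scalars Eq.~\ref{cond} can fail. The next result gives other sufficient conditions, and covers the parameters used in \cite{GH98}.

\begin{proposition}\label{light}
Let $\nu\ge0$ in Eq.~\ref{normal}. If $w_1\le0$, then Eq.~\ref{sandwich} holds for both $\cB$ and $\cS$. If $w_1\le1$, it holds for $\cS$. In particular, it holds for $\cS$ with the potential of Eq.~\ref{GH} whenever $\sin2\beta\ne0$ and
\begin{equation}\label{region}
\lambda_1,\lambda_2,\lambda_4>0,\qquad\lambda_3\ge0,\qquad\lambda_+>\sqrt{\chi_1^2+\chi_2^2}.
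\end{equation}
\end{proposition}

\begin{proof}
Since $(\cM_0^{-1})_{11}=\mlo^{-2}$, the Cauchy--Schwarz inequality gives
\[
4\,\cU\ge\mlo^2\eta_1^2=\mlo^2(1-|h|^2-w_1|k|^2)^2 .
\]
Apply Lemma~\ref{compare}(a) if $w_1\le0$, and Lemma~\ref{compare}(b) if $w_1\le1$.

Under Eq.~\ref{region} the form $\cU-\mc^2\cD$ is positive definite in $u_1,\dots,u_4$. These are independent linear combinations of $(\xi,n)$, so $\nu>0$. We have
\[
u_1+u_2=\frac{v^2}2\big(\eta_1+(1-w_1)n\big),\qquad
\frac{v^2}2\,n=u_1\sin^2\beta+u_2\cos^2\beta-u_3\sin2\beta .
\]
Minimize the form over $\mathbb R^4$ at a fixed positive value of $u_1+u_2$. By Eq.~\ref{GH} the minimum has $u_3=u_4=0$ and $u_1,u_2>0$, and so $n>0$. By Eq.~\ref{normal} it has $n$ equal to a positive multiple of $(1-w_1)/\nu$. Therefore $w_1<1$.
\end{proof}

The energies plotted in \cite{GH98} have $\lambda_3=0$, and the boundedness inequalities imposed there then imply Eq.~\ref{region}.

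\section{Energy as a function of angles and couplings}

Wherever Eq.~\ref{sandwich} holds, the two-doublet barrier lies between $\cE(m_1)$ and $\cE(m_3)$ for all mixing angles. We now show that the angle $\theta$ of \cite{GH98} can sweep out this whole interval by itself.

In that paper the neutral mass matrix is diagonalized by Euler angles $(\psi,\theta,\phi)$. For $\psi=\pi/2$ the eigenvectors belonging to $m_1$, $m_2$ and $m_3$ are, up to sign,
\begin{gather*}
(\cos\theta\cos\phi,\ \cos\theta\sin\phi,\ -\sin\theta),\qquad(-\sin\phi,\ \cos\phi,\ 0),\\
(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta).
\end{gather*}
The basis consists of the real neutral components of $\varphi_1$ and $\varphi_2$, and the pseudoscalar. Equation~\ref{GH} requires the $(1,3)$ and $(2,3)$ entries of the mass matrix to have ratio $\tan\beta$, so we take $\beta=\pi/2-\phi$. Projecting on the vacuum direction $(\cos\beta,\sin\beta,0)$ gives
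\begin{equation}\label{kappas}
(\kappa_1^2,\kappa_2^2,\kappa_3^2)=(\cos^2\theta\sin^22\phi,\ \cos^22\phi,\ \sin^2\theta\sin^22\phi).
\end{equation}
Once $\lambda_3$ is chosen, the other couplings follow from linear equations \cite{GH98,GH01}. They are continuous in $(\theta,\phi)$ for $0<\phi<\pi/2$.

\begin{theorem}\label{sweep}
Fix any positive masses $m_1<m_2<m_3$ and $\mc$. In Eq.~\ref{GH} take $\psi=\pi/2$, $\phi=\pi/4$ and $\lambda_3=-m_2^2/(2v^2)$. Then the potential is admissible for every $\theta$. The energy $\cE$ is continuous in $\theta$ and obeys Eq.~\ref{sandwich}, and
\[
\cE\big|_{\theta=0}=\cE(m_1),\qquad\cE\big|_{\theta=\pi/2}=\cE(m_3).
\]
For $\phi\ne\pi/4$ sufficiently close to $\pi/4$, the potential is still admissible for every $\theta$, and it violates CP for $0<\theta<\pi/2$. As $\phi\to\pi/4$, $\cE$ converges to its value at $\phi=\pi/4$, uniformly in $\theta$.
\end{theorem}

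\begin{proof}
At $\beta=\pi/4$ we have
\[
u_2-u_1=\tfrac12v^2\xi_2,\qquad u_3=\tfrac14v^2(\xi_1-n),\qquad u_4=\tfrac14v^2\xi_3 .
\]
Take the couplings
\begin{gather*}
\lambda_1v^2=\lambda_2v^2=m_2^2,\qquad\lambda_4v^2=2\mc^2,\qquad\lambda_+v^2=m_1^2+m_3^2,\\
\chi_1v^2=(m_1^2-m_3^2)\cos2\theta,\qquad\chi_2v^2=(m_3^2-m_1^2)\sin2\theta .
\end{gather*}
With $\eta=(\xi_1-n,\xi_2,\xi_3)$, Eq.~\ref{GH} becomes
\[
4\,\cU=m_1^2(\eta_1\cos\theta-\eta_3\sin\theta)^2+m_2^2\eta_2^2
+m_3^2(\eta_1\sin\theta+\eta_3\cos\theta)^2+4\mc^2\cD .
\]
This has the required masses and angles. It is Eq.~\ref{normal} with $w=(-1,0,0)$ and $\nu=0$, so it is admissible and Proposition~\ref{light} applies. By Eq.~\ref{kappas}, $\mlo=\mhi=m_1$ at $\theta=0$, and $\mlo=\mhi=m_3$ at $\theta=\pi/2$.

Equation~\ref{det} reads $n+n^2+n\eta_1=\cD+\frac14(\eta_2^2+\eta_3^2)$, which implies $n^2\le2\cD+|\eta|^2$. So $\cU$ is at least a positive multiple of $|\xi|^2+n^2+\cD$, uniformly in $\theta$. A small change of $(\theta,\phi)$ adds to $\cU$ a small quadratic form in $(\xi,n)$. It therefore changes $\cU$, and hence $\cE$, by a factor uniformly close to 1. This proves the statements on continuity, admissibility and convergence.

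For $\phi\ne\pi/4$ and $0<\theta<\pi/2$, three neutral states of different masses couple to $WW$, by Eq.~\ref{kappas}. A CP-conserving two-doublet theory has a CP-odd mass eigenstate with no such coupling, so CP is violated \cite{CPV}.
\end{proof}

The published standard model values are $\cS(0)\simeq3.04\,M_W/\alpha_W$ and $\cS(\infty)\simeq5.41\,M_W/\alpha_W$ \cite{KM,values}. The rise $\cS(m_3)/\cS(m_1)-1$ therefore approaches about 78\% as $m_1\to0$ and $m_3\to\infty$, compared with the 10\% and 14\% found for the parameters sampled in \cite{GH98,GH01}. By Theorem~\ref{main}, no two admissible potentials give a larger ratio. Theorem~\ref{sweep} also shows that the full range of $\theta$ is available without the near degeneracy of $m_1$ and $m_2$ suggested in \cite{GH98}.

The rise occurs because $\theta$ transfers the coupling to $WW$ to the heavy state, and it does not require CP violation. At $\phi=\pi/4$ the bosonic theory has the unbroken CP symmetry $\varphi_1\leftrightarrow\varphi_2^*$, although $\chi_2\neq0$. Moreover, turning on $\chi_2$ with the other \emph{couplings} fixed can never raise $\cS$. Indeed $\cS$ is an infimum of affine functions of $\chi_2$ and so is concave. It is also even in $\chi_2$, as one sees by conjugating the profiles in Eq.~\ref{ansatz}.

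Our last result shows that Eq.~\ref{sandwich} is optimal, and that its lower bound needs some condition on the couplings.

\begin{theorem}\label{range}
Consider general admissible two-doublet potentials.

(a) Fix all masses and mixing angles. The values taken by $\cE$ form an interval with endpoints $\cE(0)$ and $\cE(\mhi)$.

(b) Fix only $\mlo<\mhi$, and consider the CP-violating potentials that satisfy Eq.~\ref{cond}. The infimum of $\cE$ is $\cE(\mlo)$ and the supremum is $\cE(\mhi)$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} confines $\cE$ to the stated ranges. To approach their ends we use Eq.~\ref{normal} with a fixed $\nu>0$.

\emph{The upper end, in both parts.} Take $w=-2a\cM_0^{-1}(1,0,0)^T$ with $a>0$. Then
\[
\eta\cdot\cM_0\eta=\xi\cdot\cM_0\xi+4a(1-|h|^2)n+4a^2n^2/\mlo^2 .
\]
Thus $Y=a$ and $C=0$, and Theorem~\ref{main} gives $\cE[\cU]\ge\cE[U_a]$. Fix $0<s<1$ and put $m_s^2=m^2(a(1-s)/s)$. For $\tau\le s$ we have $U_a\ge\frac14m_s^2(s-\tau)^2$. Applying the map $h\mapsto\Pi(h/\sqrt s)$ as in Lemma~\ref{compare}(a) gives
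\[
\cE[U_a]\ge s^2\,\cE(m_s)\ge s^2\,(m_s^2/\mhi^2)\,\cE(\mhi).
\]
Let $a\to\infty$, so that $m_s\to\mhi$, and then let $s\to1$.

\emph{The lower end in (a).} Take $w=(R,0,0)$ with $R$ large. Choose a path with $|h|\le1$ that nearly attains $\cB(0)$. With $u=1-|h|^2$ and $\varepsilon>0$, add to it the field
\[
k=\frac{u}{\sqrt{R(u+\varepsilon)}}\;e .
\]
This is Lipschitz, and vanishes outside the ball and at both ends of the path. We find $|\eta_1|=\varepsilon u/(u+\varepsilon)\le\varepsilon$, while $\eta_2$, $\eta_3$, $n$, $\cD$ and $D_ik$ tend uniformly to zero as $R\to\infty$. In this limit the added energy is $O(\varepsilon^2)$, uniformly in $t$, and we let $\varepsilon\to0$.

For $\cS$, replace $e$ by $\min(1,vr/\varepsilon)\,i\hat x^a\sigma^ae$. The added gradient energy is still $O(1/R)$. In the region $vr<\varepsilon$ we have $|\eta_1|\le1$, which costs a further $O(\varepsilon^3)$.

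\emph{The interval in (a).} The admissible potentials with given masses and angles form a convex set. On a segment $\cU_s=(1-s)\cU_0+s\,\cU_1$, the function $\cE[\cU_s]$ is an infimum of continuous functions of $s$, and so is upper semicontinuous. It is lower semicontinuous because $\cU_{s'}\ge(1-o(1))\,\cU_s$ as $s'\to s$. It therefore takes all intermediate values.

\emph{The lower end in (b).} Take $w=0$, so that $Y=0$ and $\gamma=0$. Choose $\mu_1\ne\mu_2$ and $b_1b_2\ne0$ subject to Eq.~\ref{Delta}. Every eigenvector of $\cM_0$ then has a nonzero first component. Hence the three masses are distinct, all $\kappa_i\ne0$, and CP is violated.

Now replace $(b_j,\mu_j)$ by $(Rb_j,R^2\mu_j)$, which preserves $\mlo$ and $\mhi$. For large $R$ we may use $A=R^{3/2}\,\mhi^2$ in Theorem~\ref{main}, and then $L^2=O(1/R)$. The potentials $U_A$ stay below $\frac14\mhi^2$, and tend to $\frac14\mlo^2(1-\tau)^2$ uniformly on $\tau\ge\varepsilon$ for each $\varepsilon>0$. By Eq.~\ref{chain}, it suffices to find nearly optimal paths for $\cB(\mlo)$ on which the volume of $\{|h|^2<\varepsilon\}$ tends to zero with $\varepsilon$, uniformly in $t$.

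Given a nearly optimal path, replace $h$ by $h-\chi(|h|)h_0$. Here $h_0\in\mathbb C^2$ is a small constant, and $\chi$ is a smooth cutoff decreasing from 1 on $[0,\frac14]$ to 0 on $[\frac12,1]$. The energy changes by $O(|h_0|)$, uniformly in $t$. The new field vanishes only where $h=h_0$. By the area formula for Lipschitz maps of $\mathbb R^4$, for almost every $h_0$ this happens at finitely many points $(t,\mathbf x)$. By compactness, the set where the new field is small shrinks to these points, as required. For $\cS$, replace a nearly optimal profile $H$ by $\max\{|H|,\,h_0\min(1,vr)\}$ with small $h_0>0$.
\end{proof}

\section{Conclusions}

We have replaced numerical estimates of the effect of CP-violating mixing on the sphaleron by bounds valid for all masses and angles. When Eq.~\ref{cond} holds, the barrier of any multi-doublet theory lies between $\cE(\mlo)$ and $\cE(\mhi)$. Up to an explicit factor, it equals the barrier of one doublet with the running mass of Eq.~\ref{running}. These statements hold at the physical weak mixing angle, and they allow for bisphalerons and non-spherical configurations.

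For two doublets, the angle $\theta$ alone can move the barrier from $\cE(m_1)$ to $\cE(m_3)$. When the second doublet is heavy and its couplings are bounded, on the other hand, the CP-violating phases have a relative effect of at most order $v^4/\mc^4$.

There are several limits to what we have shown. The ends of the ranges in Theorem~\ref{range} are approached with large quartic couplings. The factor in Eq.~\ref{formula} is in general close to 1 only for small mixing. We have neither proved nor used the usual identification of $\cB(m)$ with the energy of a known solution. Finally, the analysis is classical. Thermal mass terms are covered, with $v$ and the spectrum taken at temperature $T$, as long as the potential remains admissible. The thermal cubic term is not, and including it is the natural next step towards a bound on baryon number washout.

\end{document}
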